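\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H_{\alpha,\beta}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\tK}{\widetilde{\mathcal K}}
\newcommand{\Fh}{{}_2F_1}
\newcommand{\dd}{\,\mathrm d}
\allowdisplaybreaks[1]
\title[The exact order of hyponormality]{The exact order of hyponormality\protect\\
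of the generalized Ces\`aro operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $\alpha>-1$, let $C_\alpha$ be the lower triangular matrix with entries
$1/(n+\alpha+1)$. On $\ell^2$ it is known to be hyponormal exactly for $\alpha\ge0$ and
subnormal exactly for $\alpha\in\mathbb N_0$. We determine every condition between these two:
for noninteger $\alpha$, the operator is $k$-hyponormal if and only if
$k\le2\lceil\alpha\rceil$. The same inequality decides whether the generalized Ces\`aro
matrices of orders $1,\ldots,k$ are jointly hyponormal, and no linearly independent family of
rational Hausdorff matrices does better. On a two-parameter scale of weighted spaces the
threshold is $\lceil\alpha\rceil+\lceil\beta\rceil$. The proof diagonalizes the Bram--Halmos
form by Laguerre polynomials in an indefinite space and removes its negative squares by means
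of a Hahn difference operator. No computation is involved. We also show that, for
$\alpha\ge0$, a single similarity of condition number at most $\sqrt2$ makes the generalized
Ces\`aro matrices of all positive integer orders jointly subnormal.
\end{abstract}
\maketitle

\section{Introduction and main result}
Let $(z)_q=\Gamma(z+q)/\Gamma(z)$; for $q\ge0$ this is the rising factorial. The generalized
Ces\`aro matrix of order $m\ge1$ and parameter $\alpha>-1$ is the lower triangular matrix
\[
 (M_{\alpha,m})_{nj}=\frac{m(n-j+1)_{m-1}}{(n+\alpha+1)_m}\qquad(0\le j\le n).
\]
We abbreviate $C_\alpha=M_{\alpha,1}$. A commuting tuple $(T_1,\ldots,T_k)$ of bounded
operators is \emph{jointly hyponormal} if the operator matrix $(T_j^*T_i-T_iT_j^*)_{i,j}$ is
positive \cite{At}. An operator $T$ is \emph{$k$-hyponormal} if $(T,T^2,\ldots,T^k)$ is jointly
hyponormal. The case $k=1$ is hyponormality. By the Bram--Halmos theorem \cite{Br}, $T$ is
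subnormal if and only if it is $k$-hyponormal for every $k$. For the intermediate classes,
see \cite{Cu,MP}.

Both ends of this scale are understood for $C_\alpha$ on $\ell^2$. Brown, Halmos and Shields
\cite{BHS} proved that $C_0$ is hyponormal, and Kriete and Trutt \cite{KT} proved that it is
subnormal. Subnormality persists for integer $\alpha$ \cite{GRT} and fails for noninteger
$\alpha$ (see \cite{RT}). Rhaly \cite{R18,R19} studied hyponormality in orders two and three.
Recently Ma \cite{Ma} gave a computer-assisted proof that $M_{\alpha,m}$ is hyponormal, for
any $m$, precisely when $\alpha\ge0$.

These results leave two questions for noninteger $\alpha$. At which step does the
Bram--Halmos test fail? And to what extent are the commuting hyponormal operators
$M_{\alpha,1},M_{\alpha,2},\ldots$ hyponormal jointly? The two questions turn out to have the
same answer. We know of no earlier result on either of them beyond the cases just listed.

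It costs nothing to allow a weight. For $-1<\beta<\alpha+1$, let $\HH$ be the Hilbert space of
sequences with
\[
 \|x\|^2=\sum_{j\ge0}\frac{(\beta+1)_j}{(\alpha+1)_j}\,|x_j|^2<\infty .
\]
Thus $\mathcal H_{\alpha,\alpha}=\ell^2$, while $\mathcal H_{0,\beta}$ is a standard space of
Bergman or Dirichlet type. The operator $C_\alpha$ is bounded on $\HH$. By a \emph{rational
Hausdorff matrix} we mean an operator $\varphi(C_\alpha)$, where $\varphi$ is rational with no
pole on the spectrum. Examples are the H\"older matrices $C_\alpha^m$ and, by
Lemma~\ref{lem:basic}, all the $M_{\alpha,m}$. Put
\[
 N(\alpha,\beta)=\begin{cases}
 \infty,&\text{if $\alpha\in\NN_0$ or $\beta\in\NN_0$},\\
 \lceil\alpha\rceil+\lceil\beta\rceil,&\text{otherwise}.
 \end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\alpha>-1$, $-1<\beta<\alpha+1$ and $k\ge1$. The following statements about operators on
$\HH$ are equivalent.
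\begin{enumerate}[label=\textup{(\alph*)}]
\item $C_\alpha$ is $k$-hyponormal.
\item $(M_{\alpha,1},\ldots,M_{\alpha,k})$ is jointly hyponormal.
\item There is a jointly hyponormal $k$-tuple of rational Hausdorff matrices that is linearly
independent modulo scalar operators.
\item $k\le N(\alpha,\beta)$.
\end{enumerate}
\end{theorem}

In particular, the set of $\alpha$ for which $C_\alpha$ is $k$-hyponormal on $\ell^2$ is the
same for $k=2r-1$ and for $k=2r$, namely
\[
 \{0,1,\ldots,r-1\}\cup(r-1,\infty).
\]
For $0<\alpha<1$, the pair $(M_{\alpha,1},M_{\alpha,2})$ is jointly hyponormal on $\ell^2$.
This strengthens \cite[Conjecture 3.2]{R18}, which was settled in \cite{Ma}. On the other
hand, no three of the matrices $M_{\alpha,m}$ are then jointly hyponormal, although each one
is hyponormal.

\begin{corollary}\label{cor:rational}
Let $\alpha>-1$ be noninteger, and let $T=\varphi(C_\alpha)$ be a rational Hausdorff matrix on
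$\ell^2$, with $\varphi$ of degree $m\ge1$; for instance, $T=M_{\alpha,m}$. Then $T$ is
$k$-hyponormal if $km\le2\lceil\alpha\rceil$, and it is not
$(2\lceil\alpha\rceil+1)$-hyponormal.
\end{corollary}

The obstruction behind these statements disappears after a small change of norm.

\begin{theorem}\label{thm:similar}
For every $\alpha\ge0$ there is an invertible operator $X$ from $\ell^2$ onto a Hilbert space,
with
\[
 \|X\|\,\|X^{-1}\|\le\sqrt{1+\sin^2\pi\alpha},
\]
such that the operators $XM_{\alpha,m}X^{-1}$, $m\ge1$, have commuting normal extensions.
\end{theorem}

The subnormal cases of Theorem~\ref{thm:main} are not claimed as new; weighted versions of the
Kriete--Trutt theorem are treated in \cite{KST,RT}. The new content is the finite threshold.
The theorem of \cite{Ma} is not used, and we recover it only for $m\le2\lceil\alpha\rceil$.

The proof has three parts. Section~\ref{sec:form} translates joint hyponormality into
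positivity of a Hermitian form on polynomials in two variables, following the method of Agler
\cite{Ag} and of McCullough and Paulsen \cite{MP}. Sections~\ref{sec:model} and
\ref{sec:positive} extend this form to rational functions, where it becomes diagonal but
indefinite, and show that the absence of poles removes all of its negative squares below the
threshold. Section~\ref{sec:negative} derives the obstruction above the threshold from Gauss's
connection formula. Two ideas are borrowed from \cite{Ma}: working with the banded inverse on
finitely supported sequences, and locating the signs of the form in products of linear factors
in the parameter.

We write $c_{00}$ for the space of sequences of finite support and $e_0,e_1,\ldots$ for the
coordinate sequences. Throughout,
\[
 c=\alpha+1,\qquad d=\beta+1,\qquad \eta=1+c-d,\qquad \gamma=c+d-1 .
\]
The hypothesis $\beta<\alpha+1$ says that $\eta>0$. Our reference for special functions is
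\cite{DLMF}.

\section{Rational Hausdorff matrices and a Hermitian form}\label{sec:form}
\subsection{Boundedness and a dense subspace}
Let $A$ be the lower triangular matrix defined by
\[
 Ae_j=(c+j)(e_j-e_{j+1}).
\]
It is the matrix inverse of $C=C_\alpha$, and it maps $c_{00}$ into itself.

\begin{lemma}\label{lem:basic}
The operator $C$ is bounded on $\HH$, and $A^rc_{00}$ is dense for every $r\ge0$. The operators
$I+jC$, $j\ge1$, are invertible, and
\begin{equation}\label{eq:Mrational}
 M_{\alpha,m}=m!\,C^m\prod_{j=1}^{m-1}(I+jC)^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
The weights of $\HH$ are comparable to $(j+1)^{1-\eta}$. In the normalized basis, the entries
of $C$ are therefore $O\bigl((n+1)^{-(1+\eta)/2}(j+1)^{(\eta-1)/2}\bigr)$ for $j\le n$. Since
$\eta>0$, the Schur test with the sequence $(j+1)^{-1/2}$ applies.

A bounded functional $x\mapsto\sum\xi_jx_j$ satisfies $\sum|\xi_j|^2(j+1)^{\eta-1}<\infty$, so
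$\liminf|\xi_j|=0$. Suppose it is nonzero and annihilates $A^rc_{00}$. The transpose of $A$ is
$(A^{\mathsf T}\xi)_j=(c+j)(\xi_j-\xi_{j+1})$. Hence $(A^{\mathsf T})^t\xi$ is a nonzero
constant sequence for some $t<r$. Summing $t$ times shows that $\xi_j$ is asymptotic to a
nonzero multiple of $(\log j)^t$, a contradiction.

For $j\ge1$, the $(n,i)$ entry of $(A+j)^{-1}$ is $(c+i)_{n-i}/(c+i+j)_{n-i+1}$, which lies
between $0$ and $1/(c+n)$. So this matrix is bounded, and $I-j(A+j)^{-1}$ inverts $I+jC$.

Finally, write $A=(I-S)W$, where $Se_j=e_{j+1}$ and $We_j=(c+j)e_j$. From $WS=S(W+1)$ we get
$(A+m)(I-S)^m=(I-S)^{m+1}(W+m)$. By induction, $(A)_m=(I-S)^m(W)_m$. The matrix inverse of the
right side is $M_{\alpha,m}/m!$, and \eqref{eq:Mrational} follows.
\end{proof}

\subsection{The form}
Let $\lambda,\mu$ be independent variables, and put
\[
 u=c-\lambda,\qquad v=c-\mu,\qquad
 G^\dagger(\lambda,\mu)=\overline{G(\bar\mu,\bar\lambda)}.
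\]
Define a linear functional and a Hermitian form on $\CC[\lambda,\mu]$ by
\begin{equation}\label{eq:L}
 \cL\bigl((u)_i(v)_j\bigr)=\delta_{ij}(c)_i(d)_i,\qquad [G,H]=\cL(GH^\dagger).
\end{equation}
Multiplications by $\lambda$ and by $\mu$ are adjoint to each other for this form. Together
with its values on $\CC[\lambda]$, this property determines the form. Since
$(c-A)_ie_0=(c)_ie_i$, we have $c_{00}=\CC[A]e_0$ and
\begin{equation}\label{eq:inner}
 \langle p(A)e_0,q(A)e_0\rangle=[p,q]\qquad(p,q\in\CC[\lambda]).
\end{equation}
Let $\cP_k$ be the space of polynomials whose degree in $\mu$ is at most $k$.

\begin{lemma}\label{lem:reduction}
Let $P_0,\ldots,P_k$ be polynomials of degree at most $r$, where $P_0$ has no zero on the
spectrum of $C$. Put $T_j=P_j(C)P_0(C)^{-1}$ and $F_j(\lambda)=\lambda^rP_j(1/\lambda)$. Then
$(T_1,\ldots,T_k)$ is jointly hyponormal if and only if the form is nonnegative on
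\[
 \cM=\sum_{j=0}^kF_j^\dagger\,\CC[\lambda]\subset\cP_r .
\]
Moreover, $F_0(c)\ne0$.
\end{lemma}
\begin{proof}
Here $T_0=I$. Minimizing over $x_0$ shows that joint hyponormality is equivalent to
\[
 \sum_{i,j=0}^k\langle T_ix_j,T_jx_i\rangle\ge0\qquad(x_0,\ldots,x_k\in\HH).
\]
On $c_{00}$ we have $F_j(A)=P_j(C)A^r$. Thus $F_0(A)c_{00}$ is dense by Lemma~\ref{lem:basic},
and $T_jF_0(A)=F_j(A)$. It suffices to test the vectors $x_j=F_0(A)p_j(A)e_0$ with
$p_j\in\CC[\lambda]$. For these, \eqref{eq:inner} turns the sum into
\[
 \sum_{i,j}[F_ip_j,F_jp_i]=\Bigl[\sum_jF_j^\dagger p_j,\ \sum_iF_i^\dagger p_i\Bigr].
\]
The last assertion holds because $1/c$, the first diagonal entry of $C$, is in its spectrum.
\end{proof}

\section{An explicit Laguerre model}\label{sec:model}
In this section and the next, $\alpha,\beta>-1$ are arbitrary; the sign of $\eta$ plays no
role. Except in Lemma~\ref{lem:integer}, we assume $\beta\notin\NN_0$, and we put
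\[
 b=\lceil\beta\rceil .
\]

\subsection{A space of rational functions}
Let $\cR_k$ consist of the rational functions
\begin{equation}\label{eq:ql}
 G=\sum_{l=0}^k\frac{(\mu)_l}{(\eta-\lambda)_l}\,q_l(\lambda),\qquad q_l\in\CC[\lambda].
\end{equation}
We write $q_l(G;\lambda)$ when $G$ must be displayed, and we set $q_l=0$ for $l$ outside
$[0,k]$. The possible poles are the points
\[
 \lambda_p=\eta+p-1\qquad(1\le p\le k).
\]
We have $\cP_k\subset\cR_k$, and
\begin{equation}\label{eq:nopoles}
 q_l(G;\lambda_p)=0\qquad(G\in\cP_k,\ 1\le p\le l\le k).
\end{equation}

A basis of $\cR_k$ is
\[
 B_{l,i}=\frac{(\mu)_l\,(u)_i}{(\eta-\lambda)_l}\qquad(0\le l\le k,\ i\ge0).
\]
We call $s=i-l$ the \emph{sector} of $B_{l,i}$, and use the same word for the span of the basis
vectors with a given $s$. Direct calculation gives
\begin{equation}\label{eq:mult}
 \begin{aligned}
 \lambda B_{l,i}&=(c+i)B_{l,i}-B_{l,i+1},\\
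 \mu B_{l,i}&=-lB_{l,i}+B_{l+1,i+1}-(\beta+s)B_{l+1,i}.
 \end{aligned}
\end{equation}
Define a Hermitian form on $\cR=\bigcup_k\cR_k$ by declaring distinct sectors orthogonal and
setting
\begin{equation}\label{eq:gram}
 [B_{l,i},B_{l',i'}]=(d)_s\,(c)_{i+l'}\qquad(i-l=i'-l'=s).
\end{equation}

\begin{lemma}\label{lem:model}
Multiplications by $\lambda$ and $\mu$ are mutually adjoint on $\cR$, and \eqref{eq:gram}
extends the form \eqref{eq:L}.
\end{lemma}
\begin{proof}
Put $s=i-l$ and $s'=i'-l'$. We compare $[\lambda B_{l,i},B_{l',i'}]$ with
$[B_{l,i},\mu B_{l',i'}]$, using \eqref{eq:mult}. If $s'=s$, they are
\[
 (c+i)(d)_s(c)_{i+l'}\quad\text{and}\quad(d)_s\bigl((c)_{i+l'+1}-l'(c)_{i+l'}\bigr),
\]
which agree. If $s'=s+1$, they are $-(d)_{s+1}(c)_{i+l'+1}$ and $-(d+s)(d)_s(c)_{i+l'+1}$,
which also agree. In all other cases both vanish. Finally, the two forms coincide on the
polynomials $B_{0,i}=(u)_i$.
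\end{proof}

Identify $B_{l,i}$ with the monomial $z^i\bar z^l$. Then $(c)_{i+l'}$ is the inner product of
two monomials of the same sector with respect to the measure
\[
 \frac{|z|^{2\alpha}e^{-|z|^2}}{\pi\Gamma(c)}\dd x\dd y,\qquad z=x+\sqrt{-1}\,y .
\]
Hence \emph{on the sector $s$ the form is $(d)_s$ times a positive definite form}. This
already settles the integer parameters.

\begin{lemma}\label{lem:integer}
If $\alpha\in\NN_0$ or $\beta\in\NN_0$, the form \eqref{eq:L} is nonnegative on
$\CC[\lambda,\mu]$.
\end{lemma}
\begin{proof}
In the variables $u,v$, the functional $\cL$ is symmetric in $\alpha$ and $\beta$. So we may
assume $\beta\in\NN_0$. By \eqref{eq:mult}, the span of the sectors $s\ge-\beta$ is invariant
under $\lambda$ and $\mu$, and it therefore contains all polynomials. On this span
\eqref{eq:gram} makes sense, with $(d)_s>0$, and the proof of Lemma~\ref{lem:model} applies.
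\end{proof}

\subsection{Signs and an orthogonal basis}
Return to noninteger $\beta$. We have $(d)_s>0$ for $s\ge0$, while
\[
 (d)_{-t}=\frac1{\beta(\beta-1)\cdots(\beta-t+1)}\qquad(t\ge1).
\]
The negative sectors are thus $s=-(b+1),-(b+3),\ldots$. In $\cR_k$, the sector $-t$ has
dimension $(k+1-t)_+$. The number of negative squares of the form on $\cR_k$ is therefore
\begin{equation}\label{eq:nu}
 \nu(\beta,k)=(k-b)_++(k-b-2)_++(k-b-4)_++\cdots .
\end{equation}

Orthogonalize each sector in order of increasing $l$, obtaining $\Lambda_{l,i}=B_{l,i}+$ terms
with smaller $l$. Under the identification above, $\Lambda_{l,i}$ is $z^s$ (if $s\ge0$) or
$\bar z^{-s}$ (if $s<0$) times the monic Laguerre polynomial in $|z|^2$ of degree $\min(l,i)$
and parameter $\alpha+|s|$. The standard formulas \cite[\S\S18.3, 18.5]{DLMF} give
\begin{equation}\label{eq:h}
 h_{l,i}:=[\Lambda_{l,i},\Lambda_{l,i}]=(d)_{i-l}\,\min(l,i)!\,(c)_{\max(l,i)}
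\end{equation}
and
\begin{equation}\label{eq:laguerre}
 \Lambda_{l,l+s}=\sum_{j=0}^l(-1)^{l-j}\binom lj(c+s+j)_{l-j}\,B_{j,j+s}\qquad(s\ge0).
\end{equation}
These Laguerre polynomials do not vanish at the origin. Hence, for $s\le0$, the coefficient of
$B_{-s,0}$ in $\Lambda_{l,l+s}$ is nonzero.

\subsection{The completion}
Let $\cK_k$ be the completion of $\cR_k$ in the norm
\[
 \Bigl\|\sum g_{l,i}\Lambda_{l,i}\Bigr\|^2=\sum|h_{l,i}|\,|g_{l,i}|^2 .
\]
The form extends continuously to $\cK_k$. The largest dimension of a negative definite subspace
is still $\nu(\beta,k)$; that is, $\cK_k$ is a Pontryagin space \cite{Bo}. Since sectors are
finite dimensional, each $G\in\cK_k$ has a formal expansion $\sum x_{l,i}B_{l,i}$.

\begin{lemma}\label{lem:eval}
Let $\lambda$ be real, with $2\lambda>k+\eta$. For $G\in\cK_k$ and $l\le k$, the series
\[
 q_l(G;\lambda)=\sum_ix_{l,i}\,(c-\lambda)_i
\]
converges absolutely and defines a bounded functional on $\cK_k$.
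\end{lemma}
\begin{proof}
Let $G_s$ be the component of $G$ in the sector $s$. As $s\to\infty$, \eqref{eq:h} shows that
$h_{j,j+s}$ is comparable to $\Gamma(d+s)\Gamma(c+s+j)$. By \eqref{eq:laguerre},
\[
 |x_{l,l+s}|\lesssim\frac{\|G_s\|}{\Gamma(c+s+l)}
 \max_{j\le k}\Bigl(\frac{\Gamma(c+s+j)}{\Gamma(d+s)}\Bigr)^{1/2}
 \lesssim\frac{\|G_s\|\,s^{(k+\eta-1)/2}}{\Gamma(c+s+l)} .
\]
Also $|(c-\lambda)_i|\lesssim\Gamma(c+i)\,i^{-\lambda}$. The terms of the series are thus
$O\bigl(\|G_s\|s^{(k+\eta-1)/2-\lambda}\bigr)$, and Cauchy--Schwarz finishes the proof.
\end{proof}

For the rest of this section and in Section~\ref{sec:positive}, assume that
\begin{equation}\label{eq:range}
 k\le\lceil\alpha\rceil+b .
\end{equation}
Since $c>\lceil\alpha\rceil$ and $d>b>\beta$, this implies
\begin{equation}\label{eq:ineq}
 c+d>k,\qquad \eta+2b>k .
\end{equation}
The second inequality shows that Lemma~\ref{lem:eval} applies at $\lambda_p$ for every $p>b$.

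\subsection{Shifting the parameters}
Let $k\ge1$. A tilde will mark objects belonging to the parameters $(\alpha+1,\beta+1)$. This
shift leaves $\eta$ unchanged. It therefore leaves unchanged the spaces $\cR_k$, the
coefficients $q_l$ and the points $\lambda_p$.

\begin{lemma}\label{lem:shift}
Multiplication by $v$ extends to a bounded operator $V\colon\tK_{k-1}\to\cK_k$, and
$[VG,VH]=cd\,[G,H]^\sim$. With $V^\#$ the adjoint for the two forms, $E=VV^\#/(cd)$ is a
self-adjoint idempotent. It gives an orthogonal decomposition
\begin{equation}\label{eq:split}
 \cK_k=V\tK_{k-1}\oplus\cO,\qquad\cO=\ker E,
\end{equation}
in which $\cO$ has at most $(k-b)_+$ negative squares.
\end{lemma}
\begin{proof}
We have $u\widetilde B_{l,i}=B_{l,i+1}$, so \eqref{eq:gram} gives $[uG,uH]=cd\,[G,H]^\sim$ on
$\cR$. By Lemma~\ref{lem:model}, $[vG,vH]=[G,uvH]=[uG,uH]$.

To prove boundedness, observe that $\|vG\|^2=[vG,vG]+2\|(vG)_-\|^2$, where $(vG)_-$ is the
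component in the negative sectors. That component involves only the coefficients $x_{l,i}$ of
$vG$ with $i<l\le k$. These are linear combinations of the values of $q_l(vG;\cdot)$ at
$c,c+1,\ldots,c+k-1$. From \eqref{eq:ql},
\begin{equation}\label{eq:qV}
 q_l(vG;\lambda)=(c+l)\,q_l(G;\lambda)-(\eta-\lambda+l-1)\,q_{l-1}(G;\lambda).
\end{equation}
The inequality $c+d>k$ is the same as $2c>k-1+\eta$. So, by Lemma~\ref{lem:eval}, the right
side of \eqref{eq:qV} is a bounded functional on $\tK_{k-1}$ for every $\lambda\ge c$. Thus $V$
is bounded.

Now $V^\#V=cd\,I$, which gives \eqref{eq:split}. The first summand has $\nu(\beta+1,k-1)$
negative squares. By \eqref{eq:nu}, $\nu(\beta,k)-\nu(\beta+1,k-1)=(k-b)_+$.
\end{proof}

\section{Positivity below the threshold}\label{sec:positive}
In the next two lemmas, $b<k\le\lceil\alpha\rceil+b$. Let $\mathcal C$ be the span of the
bounded functionals
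\[
 G\longmapsto q_l(G;\lambda_p)\qquad(b<p\le l\le k)
\]
on $\cK_k$. All of them vanish on $\cP_k$, by \eqref{eq:nopoles}. We single out
\[
 \phi_r(G)=q_k(G;\lambda_{k-r})\qquad(0\le r<k-b).
\]

\subsection{The constraints respect the decomposition}
\begin{lemma}\label{lem:respect}
If $G=V\widetilde G+G_0$, with $G_0\in\cO$, is annihilated by $\mathcal C$, then so are
$V\widetilde G$ and $G_0$.
\end{lemma}
\begin{proof}
\emph{Step 1: a recurrence on $\cO$.}
Let $H=\sum x_{l,i}B_{l,i}\in\cO$. By \eqref{eq:mult}, the formal series $uH$ has coefficients
\[
 y_{l,i}=x_{l,i-1}-ix_{l,i},\qquad x_{l,-1}=0 .
\]
For $R\in\cR_{k-1}$ we have $[uH,R]=[H,vR]=0$; only finitely many sectors enter here. The form
is definite on each sector, so the component of $uH$ in the sector $s$ is a multiple of
$\Lambda_{k,k+s}$. Since $y_{l,0}=0$ for all $l$, the multiples with $s\le0$ are zero. Formula
\eqref{eq:laguerre} now yields
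\begin{equation}\label{eq:yrec}
 (k-l)\,y_{l,i}=-(l+1)(c+i)\,y_{l+1,i+1}\qquad(0\le l<k,\ i\ge0).
\end{equation}

Fix $\lambda=\lambda_p$ with $p>b$. Then $u=d-p$ is not an integer. We have
\[
 \sum_{i\le I}y_{l,i}(u)_i=u\sum_{i<I}x_{l,i}(u)_i-I\,x_{l,I}(u)_I,
\]
and the same identity holds with $u-1$ in place of $u$. The series in Lemma~\ref{lem:eval}
converge absolutely. Hence any finite collection of such boundary terms tends to zero along a
common sequence of values of $I$. Multiply \eqref{eq:yrec} by $(u)_i$, use
\[
 (c+i)(u)_i=(u)_{i+1}+\frac{\lambda}{u-1}\,(u-1)_{i+1},
\]
and sum over $i$. The result is
\[
 (k-l)\,u\,q_l(H;\lambda_p)
 =-(l+1)\bigl(u\,q_{l+1}(H;\lambda_p)+\lambda_p\,q_{l+1}(H;\lambda_{p+1})\bigr).
\]
We iterate this until the first index reaches $k$. It follows that, on $\cO$, each functional
in $\mathcal C$ is a linear combination of the $\phi_r$. So $\mathcal C|_\cO$ has dimension at
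most $k-b$.

\smallskip\noindent\emph{Step 2: functionals that vanish on the range of $V$.}
For $b<p\le k$, define $\psi_p\in\mathcal C$ by
\[
 \psi_p(H)=\sum_{l=p}^k\frac{(c)_l}{(l-p)!}\,q_l(H;\lambda_p).
\]
For $H\in\cR_k$, this is a nonzero constant times the residue of $H(\lambda,c)$ at $\lambda_p$.
As $v=0$ at $\mu=c$, the functional $\psi_p$ vanishes on $v\cR_{k-1}$, and hence on
$V\tK_{k-1}$. The matrix $(\psi_p(B_{l,0}))_{b<p,l\le k}$ is triangular with nonzero diagonal.
The $k-b$ functionals $\psi_p$ are therefore linearly independent on $\cK_k$, and so also on
$\cO$. By Step 1 they span $\mathcal C|_\cO$.

For the vector in the statement, $\psi_p(G_0)=\psi_p(G)=0$ for all $p$. Hence $\mathcal C$
annihilates $G_0$, and then also $V\widetilde G=G-G_0$.
\end{proof}

\subsection{A Gram matrix and a Hahn operator}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:hahn}
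The form is nonnegative on $\{H\in\cO:\phi_r(H)=0\text{ for }0\le r<k-b\}$.
\end{lemma}
\begin{proof}
Let $\Phi_r\in\cK_k$ represent $\phi_r$, so that $\phi_r(H)=[H,\Phi_r]$. On $\cO$, the same
functional is represented by $\Phi_r^0=(I-E)\Phi_r$. We show that the matrix
$\Gamma_{rr'}=[\Phi_r^0,\Phi_{r'}^0]$, of size $k-b$, is negative definite. This suffices: a
negative vector of $\cO$ orthogonal to all the $\Phi_r^0$ would give $k-b+1$ negative squares,
contrary to Lemma~\ref{lem:shift}.

\smallskip\noindent\emph{Step 1: a series for the Gram matrix.}
Fix $r,r'$ and put
\[
 \delta=d-k,\qquad a=\delta+r,\qquad a'=\delta+r',\qquad w_i=\frac{(a)_i(a')_i}{h_{k,i}} .
\]
None of $\delta,a,a'$ is an integer. Since $c-\lambda_{k-r}=a$, we have
$\phi_r(\Lambda_{k,i})=(a)_i$, while $\phi_r$ vanishes on $\cR_{k-1}$. By \eqref{eq:qV},
$\phi_r(VH)=-r\,q_{k-1}(H;\lambda_{k-r})$. Consequently
\[
 \Phi_r=\sum_{i\ge0}\frac{(a)_i}{h_{k,i}}\Lambda_{k,i},\qquad
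 V^\#\Phi_r=-r\sum_{i\ge1}\frac{(a+1)_{i-1}}{\widetilde h_{k-1,i-1}}
 \widetilde\Lambda_{k-1,i-1}.
\]
Formula \eqref{eq:h} gives $cd\,\widetilde h_{k-1,i-1}=h_{k,i}(\delta+i)/\min(i,k)$. Since
$\Gamma_{rr'}=[\Phi_r,\Phi_{r'}]-(cd)^{-1}[V^\#\Phi_r,V^\#\Phi_{r'}]^\sim$, we obtain
\begin{equation}\label{eq:series}
 aa'\,\Gamma_{rr'}=\sum_{i\ge0}w_i\Bigl(aa'-\frac{rr'\min(i,k)}{\delta+i}\Bigr).
\end{equation}
Here $|w_i|$ is comparable to $i^{\,r+r'+1-\eta-k}$. The exponent is at most $k-2b-\eta-1$,
which is less than $-1$ by \eqref{eq:ineq}. In particular, $iw_i\to0$.

\smallskip\noindent\emph{Step 2: two telescoping sums.}
For $i<k$ we have $w_{i+1}/w_i=(a+i)(a'+i)/((\delta+i)(i+1))$. Using
$aa'-rr'=\delta(a+a'-\delta)$, we find
\[
 \delta\bigl((i+1)w_{i+1}-iw_i\bigr)=w_i\Bigl(aa'-\frac{rr'i}{\delta+i}\Bigr).
\]
So the terms of \eqref{eq:series} with $i<k$ add up to $\delta kw_k$. For $i\ge k$ we have
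$w_{i+1}/w_i=(a+i)(a'+i)/((\delta+i)(c+i))$, and therefore
\[
 (c+i)w_{i+1}-(c+i-1)w_i=w_i\Bigl(\frac{rr'}{\delta+i}+r+r'+\delta-c+1\Bigr).
\]
Sum this over $i\ge k$ and substitute in \eqref{eq:series}. We get
\[
 aa'\,\Gamma_{rr'}=k\gamma\,w_k+\bigl(aa'+k(r+r'+\delta-c+1)\bigr)\sum_{i\ge k}w_i .
\]
The coefficient of the last sum equals $(d+r)(d+r')-k\gamma$. Hence
\begin{equation}\label{eq:twosums}
 aa'\,\Gamma_{rr'}=(d+r)(d+r')\sum_{i\ge k}w_i-k\gamma\sum_{i>k}w_i .
\end{equation}

\smallskip\noindent\emph{Step 3: diagonalization.}
Put $\rho_j=(d)_j/(c+k)_j>0$ and $P_r(j)=(d+j)_r$. Then
\[
 w_{k+j}=\frac1{k!\,(c)_k}\,\frac{(a)_k}{(d)_r}\,\frac{(a')_k}{(d)_{r'}}\,
 \rho_jP_r(j)P_{r'}(j).
\]
The operator $DP(j)=(d+j)P(j+1)-jP(j)$ satisfies $DP_r=(d+r)P_r$. By \eqref{eq:twosums},
$\Gamma$ is congruent to the matrix, in the basis $P_r$, of the form
\[
 \mathsf Q(P)=\sum_{j\ge0}\rho_j|DP(j)|^2-k\gamma\sum_{j\ge1}\rho_j|P(j)|^2
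\]
on polynomials of degree less than $k-b$.

Let $\langle P,Q\rangle_\rho=\sum_{j\ge1}\rho_jP(j)\overline{Q(j)}$. We have
$(d+j-1)\rho_{j-1}=(c+k+j-1)\rho_j$, so summation by parts gives
\[
 \mathsf Q(P)=\langle P,(D'D-k\gamma)P\rangle_\rho,\qquad
 D'Q(j)=(c+k+j-1)Q(j-1)-jQ(j).
\]
The boundary term at infinity vanishes because $iw_i\to0$. Thus the Hahn operator
$D'D-k\gamma$ is self-adjoint for a positive definite inner product on these polynomials. It
is also triangular with respect to the degree: on degree $r$, the operators $D$ and $D'$
multiply the leading coefficient by $d+r$ and $c+k-1-r$. Its eigenvalues are therefore
\begin{equation}\label{eq:eigen}
 (d+r)(c+k-1-r)-k\gamma=(\alpha-r)(\beta+1+r-k),\qquad0\le r<k-b .
\end{equation}
The second factor is at most $\beta-b<0$. The first is positive, because
$r\le k-b-1\le\lceil\alpha\rceil-1$. So $\mathsf Q$ is negative definite.
\end{proof}

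\subsection{The induction}
\begin{proposition}\label{prop:positive}
Let $\alpha,\beta>-1$, $\beta\notin\NN_0$ and $0\le k\le\lceil\alpha\rceil+\lceil\beta\rceil$.
If $G\in\cK_k$ satisfies $q_l(G;\lambda_p)=0$ whenever $\lceil\beta\rceil<p\le l\le k$, then
$[G,G]\ge0$. In particular, the form is nonnegative on $\cP_k$.
\end{proposition}
\begin{proof}
We use induction on $k$, for all parameters at once. If $k\le b$, there are no negative
sectors. Let $k>b$, and write $G=V\widetilde G+G_0$ as in \eqref{eq:split}. By
Lemma~\ref{lem:respect}, both summands are annihilated by $\mathcal C$. Lemma~\ref{lem:hahn}
then gives $[G_0,G_0]\ge0$.

By continuity, \eqref{eq:qV} holds on $\tK_{k-1}$ at the points $\lambda_p$ with $p>b$. So
\[
 (c+l)\,q_l(\widetilde G;\lambda_p)=(l-p)\,q_{l-1}(\widetilde G;\lambda_p)
 \qquad(b<p\le l\le k).
\]
Starting from $l=p$, we conclude that $q_l(\widetilde G;\lambda_p)=0$ throughout this range.
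The induction hypothesis for $(\alpha+1,\beta+1,k-1)$ applies to $\widetilde G$. Hence
\[
 [G,G]=cd\,[\widetilde G,\widetilde G]^\sim+[G_0,G_0]\ge0 .
\]
The last assertion follows from \eqref{eq:nopoles}.
\end{proof}

\section{The obstruction above the threshold}\label{sec:negative}
Here neither $\alpha$ nor $\beta$ is an integer, and
$N=\lceil\alpha\rceil+\lceil\beta\rceil$. Note that $N-1<\gamma<N+1$.

\subsection{A generating function}
For $s\in(0,1)$, let $E_s^I=\sum_{i\le I}(u)_i(1-s)^i/i!$. These polynomials are the partial
sums of the binomial series for $s^{\lambda-c}$. For $F\in\CC[\lambda,\mu]$, put
\[
 \Psi_F(s,t)=\sum_{i,j\ge0}\frac{\cL\bigl(F\,(u)_i(v)_j\bigr)}{i!\,j!}(1-s)^i(1-t)^j .
\]
Since $u(u)_i=(u)_{i+1}-i(u)_i$, the coefficients of this series vanish unless $|i-j|$ is
bounded, and they grow at most polynomially. The series therefore converges absolutely for
$s,t\in(0,1)$, and
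\begin{equation}\label{eq:limit}
 \lim_{I\to\infty}[GE_s^I,HE_t^I]=\Psi_{GH^\dagger}(s,t).
\end{equation}
The same recurrence, together with \eqref{eq:L}, gives
\begin{equation}\label{eq:Psi}
 \Psi_F(s,t)=F(c+s\partial_s,c+t\partial_t)\,\Fh(c,d;1;1-y),\qquad y=s+t-st .
\end{equation}

We need the behavior at $y=0$; see \cite[\S\S15.8, 15.10]{DLMF}. There is a function $h$,
analytic at $0$, such that
\begin{equation}\label{eq:connection}
 \Fh(c,d;1;1-y)=y^{-\gamma}h(y)+
 \begin{cases}
 \kappa\,\Fh(c,d;c+d;y),&\gamma\ne N,\\
 \kappa'\,\Fh(c,d;c+d;y)\log y,&\gamma=N,
 \end{cases}
\end{equation}
where
\[
 \kappa=\frac{\Gamma(-\gamma)}{\Gamma(-\alpha)\Gamma(-\beta)},\qquad
 \kappa'=\frac{(-1)^{N+1}}{N!\,\Gamma(-\alpha)\Gamma(-\beta)} .
\]
Both constants are nonzero. For noninteger $x>-1$, the sign of $\Gamma(-x)$ is
$(-1)^{\lceil x\rceil}$. Thus $\kappa<0$ when $\gamma>N$.

\subsection{The test polynomial}
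\begin{proposition}\label{prop:negative}
Let $F_0,\ldots,F_{N+1}\in\CC[\lambda]$ be linearly independent, with $F_0(c)\ne0$. Then the
form takes a negative value on $\cM=\sum_jF_j^\dagger\CC[\lambda]$.
\end{proposition}
\begin{proof}
Suppose that the form is nonnegative on $\cM$.

\smallskip\noindent\emph{Step 1: choice of a polynomial.}
Put $n=\lambda+\mu-\eta$. Let $J=N$ if $\gamma<N$, and $J=N+1$ otherwise. In both cases
$J>\gamma$. We require that $\Pi=\sum_jF_j^\dagger p_j$ vanish identically on the lines
$n=0,1,\ldots,J-1$. If $\gamma<N$, we also require that it vanish on the line $\mu=c$.

These are $N+1$ homogeneous linear equations over the field $\CC(\lambda)$ in the $N+2$
unknowns $p_j$. Choose a nonzero solution consisting of polynomials without a common zero.
Then $\Pi\in\cM$. Since the $F_j^\dagger$ are linearly independent,
\begin{equation}\label{eq:nonzero}
 \Pi(c,\cdot)\not\equiv0 .
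\end{equation}
The polynomial $F=\Pi\Pi^\dagger$ is divisible by $\prod_{j<J}(n-j)^2$. At the point $(c,c)$ we
have $n=\gamma$. It follows that $\Pi(c,c)=0$ whenever $\gamma\le N$.

\smallskip\noindent\emph{Step 2: the diagonal limit.}
Use the coordinates $s=\tau\theta$, $t=\tau(1-\theta)$ near $\tau=0$, $\theta=1/2$. Then
$y=\tau(1-\tau\theta(1-\theta))$, and in \eqref{eq:Psi} the polynomial $n$ acts as
$\tau\partial_\tau+\gamma$. The first term of \eqref{eq:connection} is a convergent series
$\sum_{j\ge0}\tau^{j-\gamma}h_j(\theta)$. The operator given by $F$ annihilates the terms with
$j<J$ and preserves the power of $\tau$ in the others. So this part contributes
$O(\tau^{J-\gamma})$.

If $\gamma\ne N$, the second term of \eqref{eq:connection} is analytic in $(s,t)$ at the
origin, and its contribution tends to $\kappa F(c,c)=\kappa|\Pi(c,c)|^2$. If $\gamma=N$, the
factor $(n-N)^2=(\tau\partial_\tau)^2$ annihilates its leading term $\kappa'\log\tau$, and the
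rest contributes $O(\tau\log\tau)$.

In every case $\lim_{s\downarrow0}\Psi_F(s,s)\le0$: either $\kappa<0$, or $\Pi(c,c)=0$. But
$\Psi_F(s,s)\ge0$ by \eqref{eq:limit}. The limit is therefore zero.

\smallskip\noindent\emph{Step 3: a contradiction.}
Apply the Cauchy--Schwarz inequality to $\Pi E_s^I$ and $F_0^\dagger E_t^I$, which lie in
$\cM$, and let $I\to\infty$. This gives
\[
 |\Psi_{\Pi F_0}(s,t)|^2\le\Psi_F(s,s)\,\Psi_{F_0^\dagger F_0}(t,t).
\]
For fixed $t\in(0,1)$, the hypergeometric function in \eqref{eq:Psi} is analytic at $s=0$.
Letting $s\downarrow0$ and using Step 2, we obtain
\[
 F_0(c)\,\Pi(c,c+t\partial_t)\,\Fh(c,d;1;1-t)=0\qquad(0<t<1).
\]
Insert \eqref{eq:connection} with $y=t$. Compare the coefficients of $t^j$ if $\gamma\ne N$,
and those of $t^j\log t$ if $\gamma=N$. All Taylor coefficients of $\Fh(c,d;c+d;t)$ are
nonzero. Hence $\Pi(c,c+j)=0$ for every $j\ge0$, which contradicts \eqref{eq:nonzero}.
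\end{proof}

\section{Completion of the proof and the similarity theorem}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (d). By Lemma~\ref{lem:integer} or Proposition~\ref{prop:positive}, the form is
nonnegative on $\cP_k$. Lemma~\ref{lem:reduction} then gives the following statement.
\begin{quote}
$(*)$ A tuple of rational Hausdorff matrices is jointly hyponormal if its functions can be
written with a common denominator that has no zero on the spectrum, the denominator and all
numerators having degree at most $k$.
\end{quote}
This applies to $(C,\ldots,C^k)$. By \eqref{eq:Mrational} it also applies to
$(M_{\alpha,1},\ldots,M_{\alpha,k})$, with denominator $\prod_{j<k}(1+jz)$. So (d) implies (a)
and (b).

The diagonal entries of $\varphi(C)$ are $\varphi(1/(c+j))$, so $\varphi(C)=0$ only when
$\varphi=0$. Both tuples are therefore linearly independent modulo scalars, and each of (a)
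and (b) implies (c).

Finally, suppose that (c) holds with $k>N=N(\alpha,\beta)$. Keep $N+1$ members of the tuple.
The polynomials $F_0,\ldots,F_{N+1}$ supplied by Lemma~\ref{lem:reduction} are linearly
independent, $F_0(c)\ne0$, and the form is nonnegative on $\cM$. This contradicts
Proposition~\ref{prop:negative}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
The functions $\varphi,\ldots,\varphi^k$ have a common denominator for which all degrees are at
most $km$, so $(*)$ gives the first assertion. The powers of a nonconstant rational function
are linearly independent, so the implication from (c) to (d) gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:similar}]
By Lemma~\ref{lem:basic}, it is enough to find $X$ with the stated bound such that
$XC_\alpha X^{-1}$ is subnormal. Rational functions of this operator then extend to the same
functions of its minimal normal extension. For integer $\alpha$ we take $X=I$. Let $\alpha>0$
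be noninteger, and write $A_\alpha$ for the matrix $A$.

\smallskip\noindent\emph{Step 1: two intertwining maps.}
The matrix
\[
 \Bigl(\frac{\sin\pi\alpha}{\pi(j+\alpha-n)}\Bigr)_{n\in\mathbb Z,\ j\ge0}
\]
is an isometry. Indeed, up to a unimodular constant, its columns are the Fourier coefficients
of the orthonormal functions $e^{i(j+\alpha)\theta}$ on $(0,2\pi)$. Let $Y$ consist of its rows
with $n\ge0$. Then
\begin{equation}\label{eq:pyth}
 \|x\|^2=\|Yx\|^2+\frac{\sin^2\pi\alpha}{\pi^2}\|Kx\|^2,\qquad
 K=\Bigl(\frac1{n+j+\alpha+1}\Bigr)_{n,j\ge0}.
\end{equation}
With $\xi=j+\alpha$, the identity
\[
 \frac{n+1}{\xi-n}-\frac n{\xi+1-n}=(\xi+1)\Bigl(\frac1{\xi-n}-\frac1{\xi+1-n}\Bigr)
\]
says that $A_0Y=YA_\alpha$ on $c_{00}$. Since $A_\alpha c_{00}$ is dense, $YC_\alpha=C_0Y$.

Next put $f_\xi(t)=e^{-t}t^\xi/\Gamma(\xi+1)$, and define
$Z_\alpha\colon\ell^2\to L^2(0,\infty)$ by $Z_\alpha e_j=f_{j+\alpha}$. Each $f_\xi$ has
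integral $1$. Moreover $\sum_jf_j=1$ and $\sum_jf_{j+\alpha}(t)=\int_0^tf_{\alpha-1}\le1$. By
the Schur test, $Z_0$ and $Z_\alpha$ are contractions. Let $C_\infty f(t)=t^{-1}\int_0^tf$,
which is a normal operator on $L^2(0,\infty)$ \cite{BHS}. From
$(tf_\xi)'=(\xi+1)(f_\xi-f_{\xi+1})$ we get $C_\infty Z_\alpha A_\alpha=Z_\alpha$ on $c_{00}$.
Hence $Z_\alpha C_\alpha=C_\infty Z_\alpha$.

\smallskip\noindent\emph{Step 2: the norm estimate.}
The Laplace transform $L$ is self-adjoint on $L^2(0,\infty)$, with norm $\sqrt\pi$, and
$Lf_\xi(s)=(1+s)^{-\xi-1}$. Comparing entries gives $K=Z_0^*L^2Z_\alpha$. Therefore
$\|Kx\|\le\pi\|Z_\alpha x\|$. Define $Xx=(Yx,\ \sin(\pi\alpha)Z_\alpha x)$. By \eqref{eq:pyth},
\[
 \|x\|^2\le\|Xx\|^2\le(1+\sin^2\pi\alpha)\|x\|^2 .
\]
Also $XC_\alpha=(C_0\oplus C_\infty)X$. So $XC_\alpha X^{-1}$ is the restriction of the
subnormal operator $C_0\oplus C_\infty$ to the closed invariant subspace $X\ell^2$.
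\end{proof}

\begin{remark}
The threshold appears in the first factor of \eqref{eq:eigen}. For
$k=\lceil\alpha\rceil+\lceil\beta\rceil+1$, the value $r=\lceil\alpha\rceil$ would be needed,
and there that factor has the wrong sign. For a single matrix $M_{\alpha,m}$ with $m\ge2$,
Corollary~\ref{cor:rational} bounds the order of hyponormality from both sides but does not
determine it. We do not know whether it always equals $2\lceil\alpha\rceil$ for noninteger
$\alpha>0$.
\end{remark}

\end{document}
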